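# A short proof of Kobayashi's theorem on Heegaard splittings of two-bridge knot exteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Heegaard surface of the exterior of a non-trivial two-bridge knot can be isotoped to contain the four-holed bridge sphere. This gives a short proof of Kobayashi's theorem that every Heegaard splitting of genus at least three of such an exterior is reducible. The classification of genus two splittings, which the original proof uses as an input, comes out as a corollary.

## 1. Introduction

**Theorem 1** (Kobayashi [K2]). *Let $K\subset S^3$ be a non-trivial two-bridge knot. For each $g\ge 3$, every genus $g$ Heegaard splitting of the exterior of $K$ is reducible.*

**Previous work.** Kobayashi's 42-page paper develops Heegaard theory for the orbifold $(S^3,K)$, using the equivariant loop theorem and the $\mathbb Z_2$ Smith conjecture. It imports an orbifold version of the Rubinstein–Scharlemann graphic from [K1, KS] and carries out a case analysis for all genus $g$, $n$-bridge positions of $K$. It then applies the classification of unknotting tunnels of two-bridge knots, itself a substantial theorem [K1, GST].

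To our knowledge this is the only proof in the literature. Scharlemann and Tomova [STo] gave a shorter analysis of bridge surfaces of two-bridge knots, but they quote Theorem 1 rather than reprove it. For high-distance knots with at least three bridges, Tomova [To] and Mossessian [Mos] have related results on splittings of low genus.

**What is new.** Let $R\subset S^3-K$ be the compact four-holed sphere obtained from the bridge sphere by removing discs around its four points on $K$. The proof rests on the following statement, which needs no irreducibility hypothesis.

**Theorem 2.** *Every Heegaard surface of the exterior of a non-trivial two-bridge knot can be isotoped to contain $R$.*

For a strongly irreducible splitting, the rest of the surface is then incompressible in a collar of the boundary torus. It therefore consists of annuli, and the genus is two. No orbifolds, higher bridge positions or tunnel classification are needed.

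**Sources of ideas.** Following the slopes of level curves is the method of Hatcher and Thurston [HT]. Comparing two sweep-outs, including the case of two saddles at one level, is due to Rubinstein and Scharlemann [RS]. The proof of Theorem 2 adapts the "spanning" argument of Johnson [J]; see also [Li, JT]. We add the observation that a level copy of $R$ survives when compressions are undone. Section 6 follows the plan of [K2, §7.C], in Moriah's language of boundary stabilization [Mor], with standard untelescoping in place of [K2, §4].

## 2. Conventions and quoted results

We work in the smooth category. Let $M$ be the exterior of $K$, and identify its interior with $S^3-K$. We write a Heegaard splitting as $M=C\cup_Q W$. Here $W$ is a handlebody, and the compression body $C$ is $\partial M\times[0,1]$ with 1-handles attached to $\partial M\times\{1\}$.

Discs in $C$ or $W$ are properly embedded with boundary in $Q$. Such a disc is *essential* if its boundary bounds no disc in $Q$. A splitting is

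- *reducible* if there are essential discs on opposite sides with the same boundary;
- *stabilized* if there are discs on opposite sides whose boundaries cross exactly once;
- *strongly irreducible* if there are no essential discs on opposite sides with disjoint boundaries.

A strongly irreducible splitting is irreducible. A stabilized splitting of genus at least two is reducible.

We use textbook facts freely: the loop theorem, innermost disc arguments, cutting compression bodies along discs, and the description of incompressible surfaces in $T^2\times I$. Beyond these we quote four general results, none of which is about knots.

**(A) Cerf's theorem** [Ce]. Call a function on a closed surface *almost Morse* if every critical point is non-degenerate or of birth–death type (locally $\mathrm{const}+x^3\pm y^2$), and distinct critical points have distinct values, except for at most one pair. Every smooth path of functions can be $C^\infty$-approximated by a path of almost Morse functions.

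**(B) The no-nesting lemma** [Sc, Lemma 2.2]. Let $Q$ be a strongly irreducible Heegaard surface of a compact orientable 3-manifold. If a curve in $Q$ bounds an embedded disc transverse to $Q$, then it bounds a disc in one of the two compression bodies.

**(C) Untelescoping** [CG, ST2]. Given an irreducible Heegaard splitting of a compact orientable 3-manifold, there is a closed incompressible surface without sphere components, possibly empty or disconnected, with the following property. It cuts the manifold into pieces with strongly irreducible splittings whose amalgamation is the given splitting. Up to isotopy, an amalgamation depends neither on the order in which it is performed nor on the handle structures chosen on the compression bodies. See [La, Theorem 3.4 and Proposition 3.1] for these statements.

**(D) Splittings of $T^2\times I$** [BO, ST1]. An irreducible Heegaard surface of $T^2\times I$ is isotopic either to a level torus (*type 1*) or to two level tori joined by a vertical tube (*type 2*).

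## 3. The bridge sphere

Let $h:S^3\to[-2,2]$ be a standard height function. Place $K$ so that the critical points of $h|_K$ are two minima, at heights $-2$ and $-1$, and two maxima, at heights $1$ and $2$. Thus $K$ passes through the poles, and $S^3-K\subset S^2\times(-2,2)$. Write
$$h^{-1}(-1,1)-K=P\times(-1,1),$$
where $P$ is a four-punctured sphere. Put $P_t=P\times\{t\}$ and identify $P$ with $P_0$.

A simple closed curve in $P$ is *essential* if it has two punctures on each side. Disjoint essential curves in $P$ are isotopic.

For $t$ near $1$, two punctures of $P_t$ are close to the maximum at height $1$. A small circle around them determines an essential curve $c_+\subset P$, up to isotopy. This curve bounds a disc $D_+$ above $P$ that separates the two upper bridges. Define $c_-$ and $D_-$ in the same way below $P$.

If $K$ has two-bridge fraction $q/p$, these curves have slopes $1/0$ and $q/p$, so their geometric intersection number is $2p$. The values $p=0,1,2$ give the unlink, the unknot and the Hopf link. Hence
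$$i(c_+,c_-)\ge 6. \tag{1}$$

Fix a wedge of three circles $\Gamma\subset P$, with vertex $v$, whose complement consists of four once-punctured discs. A *level rose* is a graph in some $P_t$ that is isotopic in $P_t$ to $\Gamma\times\{t\}$. We take $R$ to be a regular neighbourhood of $\Gamma$ in $P$, with $c_+$ and $c_-$ in its interior. Each component of $\partial R$ is a meridian of $K$, so it generates $H_1(M)\cong\mathbb Z$.

Let $Y$ be the closure of $M-(R\times[-\varepsilon,\varepsilon])$. Then
$$Y\text{ cut along }D_+\cup D_-\text{ is a collar }T^2\times I\text{ of }\partial M. \tag{2}$$
Indeed, $h^{-1}(0)\cup D_+\cup D_-$ cuts $S^3$ into four balls, each meeting $K$ in an unknotted arc. Regluing them along the four discs of $h^{-1}(0)-R$ gives a solid torus with core $K$. By (2), $Y$ is $T^2\times I$ with two 1-handles attached, so it is irreducible.

**Lemma 3.** *Let $F\subset S^3-K$ be a closed surface such that $h|_F$ is almost Morse. Then $F$ misses some level rose.*

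*Proof.* Suppose that $F\cap P_t$ contains a curve essential in $P_t$ for every regular value $t\in(-1,1)$. The isotopy class $\sigma(t)$ of this curve in $P$ is well defined, and it is constant between critical values.

Since $F$ misses a neighbourhood of $K$, it misses the small circle defining $c_+$ when $t$ is near $1$. So $\sigma(t)=c_+$ for such $t$. Likewise $\sigma(t)=c_-$ for $t$ near $-1$.

Let $L,L'\subset P$ be the level curves of $F$ just below and just above a critical value. A birth–death point changes these curves only by an isotopy, and an extremum adds or removes a trivial circle. Apart from such changes, $L'$ is obtained from $L$ by surgery along disjoint bands, one for each saddle at that level.

Colour the regions of $P-L$ alternately black and white. Each band lies in one region, and we may assume that the first band lies in a black one. Push $L$ slightly into the white regions. The pushed copy misses $L$ and the first band. If there is a second band, the copy crosses its sides in at most four points. Thus the copy is disjoint from $L'$ if the level has at most one saddle, and meets $L'$ in at most four points if it has two.

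At most one level has two saddles. So $\sigma$ changes at most once, and $i(c_+,c_-)\le4$. This contradicts (1).

Hence there is a regular level $P_t$ in which every curve of $F\cap P_t$ bounds a disc with at most one puncture. Any two of these discs are nested or disjoint, since together they cannot contain all four punctures. Shrinking the outermost discs towards points or punctures shows that $\Gamma\times\{t\}$ can be isotoped in $P_t$ off all of them. ∎

This also recovers the one fact about incompressible surfaces in $M$ that we need.

**Corollary 4** (Hatcher–Thurston [HT]). *A closed incompressible surface $F\subset M$ without sphere components is a union of tori parallel to $\partial M$.*

*Proof.* By general position and Lemma 3, we can isotope $F$ off $\Gamma$, and hence into $Y$. Since $F$ is incompressible and $Y$ is irreducible, we can then isotope $F$ off $D_+\cup D_-$. By (2), $F$ now lies in a collar $T^2\times I$ of $\partial M$, where it is isotopic to a union of level tori. ∎

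## 4. Proof of Theorem 2

Let $M=C\cup_QW$ be any Heegaard splitting.

**Step 1. After an isotopy, $Q$ separates $\Gamma\times\{a\}$ from $\Gamma\times\{b\}$ for some $a<b$.**

The handlebody $W$ has a spine that is a graph, and $C$ has a spine consisting of $\partial M$ and some arcs. By general position both spines miss $\Gamma$. Their complement is a product $Q\times(0,1)$. Moving $Q$ along this product gives an isotopy of splittings $M=C_s\cup_{Q_s}W_s$, for $s\in[0,1]$, with
$$\Gamma\subset\operatorname{int}C_0,\qquad \Gamma\subset\operatorname{int}W_1 .$$
By (A), after a small perturbation of the height coordinate of this isotopy, $h|_{Q_s}$ is almost Morse for every $s$.

Consider the set of $s$ for which $\operatorname{int}C_s$ contains a level rose, and the set of $s$ for which $\operatorname{int}W_s$ contains one. Both sets are open and non-empty. By Lemma 3 they cover $[0,1]$. So some $s$ belongs to both.

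Moving one of the two roses slightly, we may assume that they lie at different heights $a<b$. A level-preserving ambient isotopy then takes them to $\Gamma\times\{a\}$ and $\Gamma\times\{b\}$.

**Step 2. Finding $R$ in $Q$.**

By a *copy of $R$* we mean a surface ambient isotopic to $R$ in $M$. The complex $X=\Gamma\times[a,b]$ consists of three squares whose vertical sides are all glued to the arc $e=\{v\}\times[a,b]$. By Step 1, after a small perturbation, $Q$ satisfies the hypotheses of the following claim. So the claim finishes the proof.

*Claim. Let $F\subset S^3-K$ be a closed surface, possibly disconnected, that is transverse to $X$, misses $\Gamma\times\{a,b\}$, and meets $e$ in an odd number $n$ of points. Then $F$ contains a copy of $R$.*

The surface $F$ meets each square in circles and in arcs that end on the vertical sides. We use induction on $n$ and, for fixed $n$, on the number of circles.

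Suppose there is a circle. Surger $F$ along an innermost disc in a square. The resulting surface $F'$ has the same $n$ and fewer circles, so it contains a copy of $R$. This copy is a regular neighbourhood of a graph in $F'$, so it can be isotoped within $F'$ off the two discs created by the surgery. It then lies in $F$.

Suppose there are no circles, but some arc has both ends on the same side of its square. An outermost such arc cuts off a disc. Pushing $F$ across this disc is an isotopy that reduces $n$ by two, and the induction hypothesis applies.

Otherwise each square contains exactly $n\ge1$ arcs, all joining its two vertical sides. The top arcs of the three squares all begin and end at the top point of $F\cap e$. By an ambient isotopy preserving $X$, straighten them to form $\Gamma\times\{t\}$ for some $t$. Since $F$ is transverse to $X$, it is transverse to the vertical direction along $\Gamma\times\{t\}$. So near this rose, $F$ is the graph of a function defined on a regular neighbourhood of $\Gamma$ in $P$. That graph is a copy of $R$. ∎

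## 5. Strongly irreducible splittings

**Proposition 5.** *Let $M=C\cup_QW$ be strongly irreducible. Then $Q$ has genus two. Moreover, some simple closed curve $m\subset Q$ misses a non-separating disc $\Delta$ in $C$ and crosses the boundary of a disc $E$ in $W$ exactly once.*

*Proof.* By Theorem 2 we may assume that $R\subset Q$. Let $G$ be the closure of $Q-R$.

A meridian is non-zero in $H_1(M)$, so no disc in $Q$ contains a component of $\partial R$. Consequently $c_+$ and $c_-$ are essential in $Q$, no component of $G$ is a disc, and a curve in $G$ that bounds a disc in $Q$ bounds one in $G$.

*The two discs.* By (B), each of $c_\pm$ bounds a disc $D'_\pm$ in $C$ or in $W$. We claim that $D'_+$ leaves $R$ upwards.

Suppose it leaves downwards. The interiors of $D_+$ and $D'_+$ both miss $R$, and we may assume that they meet each other in circles. Remove these circles by surgering $D'_+$ along innermost subdiscs of $D_+$. The union of the two discs is then an embedded sphere in $S^3-K$ that meets $R$ only in $c_+$ and crosses it there. So there are meridians of $K$ on both sides of this sphere. This is impossible, because one side is a ball that misses $K$.

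In the same way, $D'_-$ leaves $R$ downwards. Hence $D'_+$ and $D'_-$ lie on opposite sides of $Q$.

Taking $\varepsilon$ small, we may regard $D'_+$ and $D'_-$ as disjoint properly embedded discs in $Y$ with the same boundaries as $D_+\cap Y$ and $D_-\cap Y$. Since $Y$ is irreducible, the two pairs of discs are isotopic. By (2), cutting $Y$ along $D'_+\cup D'_-$ gives a manifold $Z\cong T^2\times I$. The surface $G$ is properly embedded in $Z$.

*The genus.* A compressing disc for $G$ in $Z$ would be an essential disc in $C$ or $W$ whose boundary misses $c_+\cup c_-$. One of $D'_+$ and $D'_-$ lies on the other side of $Q$, so this would contradict strong irreducibility. Thus $G$ is incompressible in $Z$.

By the loop theorem, the fundamental group of each component of $G$ embeds in $\pi_1(Z)=\mathbb Z^2$. Each component is orientable, has boundary, and is not a disc, so it is an annulus. Therefore $\chi(Q)=\chi(R)=-2$, and $Q$ has genus two.

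*The curve.* Rename the two discs $D'_\pm$ as $D_C\subset C$ and $D_W\subset W$.

If $D_C$ is non-separating, let $\Delta=D_C$ and let $m$ be any component of $\partial R$. Otherwise $D_C$ cuts a solid torus off $C$. In that case let $\Delta$ be a meridian disc of this solid torus that misses $D_C$, and let $m$ be a component of $\partial R$ on the other side of $\partial D_C$.

Cutting $W$ along $D_W$ gives one or two solid tori, and $m$ lies on the boundary of one of them, $U$. Since $m$ generates $H_1(M)\cong\mathbb Z$, it also generates $H_1(U)\cong\mathbb Z$. So $m$ crosses the boundary of some meridian disc $E$ of $U$ exactly once. The copies of $D_W$ in $\partial U$ are discs disjoint from $m$, so we can choose $E$ to miss them. Then $E$ is a disc in $W$. ∎

## 6. Proof of Theorem 1

Let $M=C\cup_QW$ be a Heegaard splitting. Choose a description of $C$ as $\partial M\times[0,1]$ with 1-handles, and a vertical arc $\alpha=\{x\}\times[0,1]$ that misses the handles. Let $N$ be a thin regular neighbourhood of $\partial M\cup\alpha$ in $C$. The compression body $W\cup N$ and the handlebody $\overline{C-N}$ form a splitting of genus one greater, called the *boundary stabilization*.

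This is the amalgamation of the given splitting with the type 2 splitting of a collar of $\partial M$ (see [Mor, §4]). By (C), it does not depend on the choices. Amalgamating with the type 1 splitting of a collar changes nothing, up to isotopy.

**Lemma 6.** *If a splitting of $M$ is strongly irreducible or stabilized, then its boundary stabilization is stabilized.*

*Proof.* Suppose the splitting is strongly irreducible, and take $m$, $\Delta$ and $E$ from Proposition 5. Use a thin neighbourhood of $\Delta$ as the 1-handle of $C$. Then $m$ lies in $\partial M\times\{1\}$, and the vertical annulus $A$ below it misses the handle. Choose $\alpha\subset A$ disjoint from $\partial E$. Then $\overline{A-N}$ is a disc in $\overline{C-N}$, and $E$ is a disc in $W\cup N$. Their boundaries cross exactly once.

Suppose instead that there are discs $D\subset C$ and $E\subset W$ whose boundaries cross exactly once. Then $D$ is non-separating, so we may take it to be the cocore of a 1-handle of $C$. Choose $\alpha$ disjoint from $\partial E$. Both discs survive in the boundary stabilization. ∎

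*Proof of Theorem 1.* We show that every irreducible splitting of $M$ is strongly irreducible and has genus two.

By (C), such a splitting is an amalgamation of strongly irreducible splittings along a closed incompressible surface without sphere components. By Corollary 4, this surface cuts $M$ into a copy of $M$ and a possibly empty chain of copies of $T^2\times I$. By (D), the splitting of each $T^2\times I$ has type 1 or type 2.

Amalgamate in order, starting from the copy of $M$. This shows that our splitting is obtained from a strongly irreducible splitting of $M$ by $k\ge0$ boundary stabilizations. By Proposition 5, its genus is $2+k$. If $k\ge1$, it is stabilized by Lemma 6, and hence reducible. So $k=0$. ∎

The same argument gives the genus two classification of [K1].

**Corollary 7.** *Every genus two Heegaard surface of $M$ is isotopic to one of the six surfaces obtained from $R$ by attaching two disjoint tubes that run along $K$.*

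*Proof.* Such a splitting is irreducible. Otherwise the irreducible manifold $M$ would have a genus one splitting and be a solid torus. By the proof of Theorem 1, the splitting is strongly irreducible. By the proof of Proposition 5, its surface is isotopic to the union of $R$ and two disjoint incompressible annuli in the collar (2).

These annuli have their boundary on one end of the collar, so they are boundary parallel. Up to isotopy they are the product of a meridian with two disjoint arcs in an annulus, pairing four given points on one boundary circle. There are two possible pairings. For each pairing, the other boundary circle can lie in any of three regions. This gives six surfaces, which need not be pairwise non-isotopic. ∎
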